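\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\PP}{{\mathbf P}}
\newcommand{\CC}{{\mathbf C}}
\newcommand{\ZZ}{{\mathbf Z}}
\newcommand{\wX}{\widetilde{X}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Td}{\operatorname{Td}}
\newcommand{\ch}{\operatorname{ch}}
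\newcommand{\Def}{\operatorname{Def}}
\newcommand{\tB}{\tau_{\rm BCOV}}
\newcommand{\TB}{T_{\rm BCOV}}

\begin{document}

\title{Analytic torsion for the deformations of Borcea-Voisin threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yoshikawa computed the BCOV invariant of a Borcea-Voisin threefold up to an unknown constant. For most of the $75$ types, these threefolds fill only a proper subvariety of their moduli space. For every type, we write down an explicit family which is open and dense in the whole moduli space, and we prove an exact formula for the BCOV invariant of its members. In particular, we determine Yoshikawa's constant.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Bershadsky-Cecotti-Ooguri-Vafa \cite{BCOV} expressed the genus one amplitude of the B-model as a product $\TB$ of Ray-Singer torsions. Fang-Lu-Yoshikawa \cite{FLY} showed that, for a Calabi-Yau threefold $X$ with Ricci-flat K\"ahler form $\gamma$, the number
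$$
\tB(X)=\Vol(X,\gamma)^{-3+\frac{\chi(X)}{12}}\,\Vol_{L^2}(H^2(X,\ZZ),[\gamma])^{-1}\,\TB(X,\gamma)
$$
depends only on $X$. The complex Hessian of $\log\tB$ is known. So computing this {\em BCOV invariant} amounts to finding one holomorphic section on the moduli space and one constant.

Let $(S,\theta)$ be a $K3$ surface with anti-symplectic involution. Its type is the invariant lattice $M\subset H^2(S,\ZZ)$. Let $r$ be the rank of $M$ and set $2^l=|M^\vee/M|$. Let $N$ be the number of components of the fixed curve $S^\theta$ and $g$ the sum of their genera. Let $T=\CC/(\ZZ+\tau\ZZ)$ with $\tau$ in the upper half-plane $\mathfrak H$. The Borcea-Voisin threefold $\wX_{(S,\theta,T)}$ is the blowing-up of $(S\times T)/\theta\times(-1)$ along its singular locus. Extending \cite{HM}, \cite{FLY}, \cite{Y09}, Yoshikawa \cite[Th.\,0.1]{Y17} proved that
\begin{equation}\label{eq:Y}
\tB(\wX_{(S,\theta,T)})=C_M\,\tau_M(S,\theta)^{-4}\,\|\eta(T)^{24}\|^2 .
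\end{equation}
Here $\|\eta(T)^{24}\|^2=(\Im\tau)^{12}|\eta(\tau)|^{48}$, and
$$
\tau_M(S,\theta)=\Vol(S)^{\frac{14-r}{4}}\,\tau_{\ZZ_2}(S)(\theta)\,\Vol(S^\theta)\,\tau(S^\theta)
$$
is the equivariant torsion invariant of \cite{Y04}, computed with an invariant Ricci-flat metric.

Formula \eqref{eq:Y} leaves two problems. The constant $C_M$ is not determined. More seriously, $\wX_{(S,\theta,T)}$ has $h:=21-r+4g$ moduli \cite{Voisin}, so \eqref{eq:Y} concerns a locus of codimension $4g$. Later work includes the birational invariance of $\tB$ \cite{Zhang}, \cite{FZ}, its asymptotics \cite{EFM18}, \cite{EFM21}, \cite{EF}, and analogues of \eqref{eq:Y} for other quotients \cite{DY}, \cite{Imaike}. As far as we know, it settles neither problem. In this paper we settle both, for all $75$ types.

We first describe the missing moduli. Set $Y=S/\theta$ and $L=K_Y^{-1}$. Let $s\in H^0(Y,L^2)$ be an equation of the branch curve $D\cong S^\theta$. Let $z_1,\dots,z_4$ be the $2$-torsion points of $T$, and put $\wp_i(z)=\wp(z-z_i)$. The vector space $V=H^0(Y,L)^{\oplus4}$ has dimension $4g$. For $m=(m_1,\dots,m_4)\in V$, we construct in Section~\ref{s:2} a projective model $X_m$ of the threefold
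\begin{equation}\label{eq:SW}
\Bigl\{u^2=s+\sum_{i=1}^4m_i^2\,\wp_i(z)\Bigr\}\Big/(u,z)\sim(-u,-z),\qquad u\in L,\quad z\in T.
\end{equation}

\begin{theorem}\label{thm:family}
One has $X_0=\wX_{(S,\theta,T)}$. Every smooth $X_m$ is a Calabi-Yau threefold, and varying $(S,\theta,T,m)$ gives its Kuranishi family. If a Calabi-Yau threefold $X$ is deformation equivalent to a Borcea-Voisin threefold of type $M$, then the threefolds $X_m$ of type $M$ form a dense open subset of $\Def(X)$.
\end{theorem}

Our formula involves two functions of $m$. The first is built from the integral
$$
\cI=\int_{Y\times T}\frac{|dz|^2}{|s+\sum_im_i^2\wp_i(z)|}.
$$
The integrand is a volume form because $s^{-1}$ is a bicanonical form on $Y$. Let $t_1,\dots,t_h$ consist of local coordinates on $\Def(S,\theta)\times\mathfrak H$ and of linear coordinates on $V$. Here $s$ and the linear coordinates are chosen holomorphically in $(S,\theta)$. Set
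$$
\cP(m)=\cI^{\,4g+14}\,\det\Bigl(-\frac{\partial^2\log\cI}{\partial t_\alpha\partial\bar t_\beta}\Bigr)_{1\le\alpha,\beta\le h}.
$$
The ratio $\cP(m)/\cP(0)$ does not depend on the coordinates.

The second function is a discriminant. Let $H$ run over the components of codimension one of $\{m\in V;\ X_m\text{ is singular}\}$, and let $\Delta_H$ be the irreducible equation of $H$ with $\Delta_H(0)=1$. Set
$$
\Delta=\prod_H\Delta_H^{\mu_H},\qquad \mu_H=\chi(X_m)-\chi(X_0)\quad(m\in H\text{ general}).
$$
If the singularities of this $X_m$ are isolated, $\mu_H$ is the sum of their Milnor numbers. One type needs a modification. For $M={\mathbb U}\oplus{\mathbb E}_8(2)$, the threefold $X_m$ is a fiber product $Y\times_{\PP^1}R_m$ of two elliptic surfaces, and we add $3(12-\chi(R_m))$ to $\mu_H$.

\begin{theorem}\label{thm:main}
For every $(S,\theta)$, every $T$ and every $m\in V$ with $X_m$ smooth,
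$$
\tB(X_m)=C_M\,\tau_M(S,\theta)^{-4}\,\|\eta(T)^{24}\|^2\;|\Delta(m)|^{1/3}\,\frac{\cP(m)}{\cP(0)},
$$
where
$$
C_M=\begin{cases}2^{\,32-l-4N}\,(2\pi)^{\,2r+8N+14}&(S^\theta\neq\emptyset),\\ 2^{16}\,(2\pi)^{34}&(S^\theta=\emptyset).\end{cases}
$$
\end{theorem}

Since $\tB$ is continuous, the two theorems determine it on every Calabi-Yau threefold deformation equivalent to a Borcea-Voisin threefold. The case $m=0$ is \eqref{eq:Y} with its constant. Our proof does not use \eqref{eq:Y}.

By \cite{Y04}, \cite{MY}, $\tau_M=\|\Phi_M\|^{-1/2\nu}$ for some $\nu>0$ and an automorphic form $\Phi_M$ of weight $(\nu(r-6),4\nu)$. Up to a constant, $\Phi_M$ is the product of a Borcherds product and a Siegel modular form. So we can name the holomorphic section behind $\tB$.

\begin{corollary}\label{cor}
Let $g\geq1$. In the period coordinates and frames of Section~\ref{s:5.3}, there is a constant $c$ such that
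$$
\tB(X_m)=c\,\bigl|\Phi_M^{1/\nu}\;\eta(\tau)^{24}\;\Delta(m)^{1/6}\bigr|^2\,\cP(m).
$$
\end{corollary}

Over a point of $Y$, \eqref{eq:SW} is the Seiberg-Witten curve with four flavors \cite{SW}, written with the Darboux-Treibich-Verdier potential. The idea of deforming a curve of $A_1$-singularities by the square of a $1$-form is known \cite{KMP}.

The dependence on $m$ is found by comparing curvatures and singularities, as in \cite{FLY}, \cite{EFM21}. The key fact is that the Kodaira-Spencer map is bijective at {\em every} $m$, however singular $X_m$ is. For the constant, we deform to the normal cone, as Bismut \cite{B97} and Zhang \cite{Zhang} did for blowing-ups. This reduces $C_M$ to two universal numbers, which we read off from families of Kummer surfaces.

Section~\ref{s:1} collects the results we quote. Section~\ref{s:2} proves Theorem~\ref{thm:family}. Section~\ref{s:3} compares the Quillen metrics of an orbifold and of its resolution, and Section~\ref{s:4} deduces the value of $C_M$. Section~\ref{s:5} proves Theorem~\ref{thm:main} and Corollary~\ref{cor}.

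\section{Quillen metrics}\label{s:1}

\subsection{Conventions}
We use the normalizations of \cite{Y17}. A Calabi-Yau threefold is smooth, with trivial canonical bundle and $h^{0,1}=h^{0,2}=0$. On a K\"ahler orbifold of dimension $n$, the $L^2$-product is $(2\pi)^{-n}\int\alpha\wedge*\bar\beta$, and $\Vol=\|1\|^2_{L^2}$. The covolume $\Vol_{L^2}$ of a lattice is its Gram determinant. For a disconnected curve, $\Vol$ and $\tau$ are products over the components.

For a Hermitian bundle $\xi$, let $\zeta_q$ be the zeta function of $(\bar\partial+\bar\partial^*)^2$ on $\xi$-valued $(0,q)$-forms. We set $\tau(\xi)=\exp(-\sum(-1)^qq\,\zeta_q'(0))$ and $\TB=\prod_k\tau(\Omega^k)^{(-1)^kk}$. The Quillen metric on $\lambda(\xi)=\bigotimes_q(\det H^q(\xi))^{(-1)^q}$ is $\|\cdot\|_Q^2=\tau(\xi)\|\cdot\|^2_{L^2}$. We extend $\lambda$ multiplicatively to virtual bundles.

\subsection{Functoriality}
Below, an integral over an orbifold includes the integral of the corresponding equivariant form over the twisted sector. In our cases this sector has weight $1/2$.

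\smallskip
(Q1) {\em Anomaly} \cite{BGS88}, \cite{Ma05}. When the metrics change, or when $\xi$ is replaced by the graded bundle of a filtration, $\log\|\cdot\|_Q^2$ changes by the integral of the Bott-Chern class of $\Td(TX)\ch(\xi)$.

\smallskip
(Q2) {\em Immersions} \cite{BL}, \cite{BGS90}, \cite{Ma05}. Let $F\subset X$ be a Cartier divisor which is a suborbifold, with normal bundle $N_F$. Let $0\to\xi'\to\xi\to\xi''\to0$ resolve a vector bundle $\xi''$ on $F$, with metrics satisfying Bismut's assumption (A) along $F$. Then the logarithm of the squared norm of $\lambda(\xi'')\cong\lambda(\xi)\otimes\lambda(\xi')^{-1}$ is the sum, with universal signs, of
$$
\int_X\Td(TX)\,{\mathbf T},\qquad\int_F\frac{\widetilde{\Td}\,\ch(\xi'')}{\Td(N_F)},\qquad\int_F\Td(TF)R(N_F)\ch(\xi'').
$$
Here $\widetilde{\Td}$ is the Bott-Chern form of the normal sequence, $R$ is the Gillet-Soul\'e genus, and $\mathbf T$ is the Bott-Chern current. All integrands are computed locally from the metrics, and $\mathbf T$ vanishes on any open set where $\xi'\to\xi$ is an isometry. If $\xi'=\xi(-F)$ and $N_F$ has the metric of $\cO(F)$, one can take ${\mathbf T}=-\ch(\xi)\Td(\cO(F))^{-1}\log|s_F|^2$, where $s_F$ is the canonical section.

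\smallskip
(Q3) {\em Submersions} \cite{BB}, \cite{Ma21}. Let $\pi\colon X\to C$ be an orbifold submersion onto a smooth curve, with $R^\bullet\pi_*\xi$ locally free. Let $T(\xi)$ be the analytic torsion form, normalized so that its part of degree $0$ is the logarithm of the torsion of the fibers. Then
$$
\log\frac{\|\cdot\|^2_{Q,\lambda(\xi)}}{\|\cdot\|^2_{Q,\lambda(R\pi_*\xi)}}=\int_C\Td(TC)\,T(\xi)+\int_X\widetilde{\Td}\,\ch(\xi).
$$
The last term is the anomaly of replacing $TX$ by $T_{X/C}\oplus\pi^*TC$. Also, $T(\xi\otimes\pi^*\mu)=T(\xi)\ch(\mu)$.

\smallskip
(Q4) {\em The de Rham complex} \cite{B04}. For a K\"ahler fibration of manifolds, the torsion form of $\sum(-1)^k\Omega^k_{X/C}$ vanishes modulo ${\rm Im}\,\partial+{\rm Im}\,\bar\partial$. The same holds for the equivariant torsion forms of a finite group acting along the fibers.

\subsection{Singularities}
Let $f\colon\cX\to C$ be a flat projective morphism from a smooth variety to a smooth algebraic curve. Let $t$ be a local parameter at $a\in C$, and set $\mu_a=\chi(f^{-1}(a))-\chi$, where $\chi$ is the Euler number of a smooth fiber. Near $f^{-1}(a)$, the Koszul complex $(\Omega^\bullet_\cX,dt\wedge)$ is exact off this fiber, and its hypercohomology satisfies
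\begin{equation}\label{eq:Koszul}
\chi(\Omega^\bullet_\cX,dt\wedge)=\mu_a .
\end{equation}
This is the classical formula for the localized top Chern class; see \cite[Ex.\,14.1.5]{Fulton}, \cite{EFM18}.

Suppose that the smooth fibers are Calabi-Yau threefolds. Give them the Ricci-flat metrics in a fixed relatively ample class. Let $\cK^k=[\cO_\cX\to\cdots\to\Omega^k_\cX]$ be the truncated Koszul complex, with $\Omega^k_\cX$ in degree $0$. The line bundle $\widetilde\lambda=\bigotimes_{k=1}^3(\det Rf_*\cK^k)^{(-1)^kk}$ is called the K\"ahler extension of the BCOV bundle.

\begin{theorem}[\cite{FLY}, {\cite[Sect.\,4]{EFM18}}]\label{thm:EFM}
Let $\widetilde\sigma$ and $\Omega$ be frames of $\widetilde\lambda$ and $f_*K_{\cX/C}$ near $a$. Then
$\psi=\log\|\widetilde\sigma\|_Q^2-\frac{\chi}{12}\log\|\Omega\|^2_{L^2}$
is harmonic for small $t\neq0$, and $\psi=O(\log|t|)$. If $\Omega$ vanishes nowhere on $f^{-1}(a)$, then
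$$
\psi=-\tfrac{29}{6}\,\mu_a\log|t|^2+o(\log|t|).
$$
\end{theorem}

The number $29/6$ is the value at $n=3$ of the coefficient $(9n^2+11n+2)/24$ of \cite{EFM18}.

\section{The Kuranishi families of Borcea-Voisin threefolds}\label{s:2}

\subsection{Construction}\label{s:2.1}
The surface $Y$ is rational, or an Enriques surface if $S^\theta=\emptyset$. Hence $n\mapsto{\rm Res}_D(n/s)$ is an isomorphism $H^0(Y,L)\cong H^0(D,K_D)$. By \cite{Voisin}, $\wX_{(S,\theta,T)}$ has $h^{2,1}=h$ and $\chi=12(r-10)$.

Let $x$ be a coordinate on $\PP^1=T/\pm1$ such that the values $x_i=x(z_i)$ are finite. Then $(dx/dz)^2=q(x)$ is a quartic with roots $x_i$. The function $q\wp_i$ is a polynomial in $x$ of degree $\leq4$. It equals $q'(x_i)^2/4$ at $x_i$ and vanishes at the other $x_j$.

Let $\cL=L\boxtimes\cO(2)=K_{Y\times\PP^1}^{-1}$, with fiber coordinate $w$. Let $P\to Y\times\PP^1$ be the $\PP^1$-bundle obtained by adding a section $\Sigma_\infty$ at infinity to $\cL$. Define
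$$
X'_m=\Bigl\{w^2=q\bigl(s+\sum_i m_i^2\wp_i\bigr)\Bigr\}\subset P,\qquad
\Sigma_i=\bigl\{x=x_i,\ w=\tfrac12q'(x_i)m_i\bigr\}\subset X'_m .
$$
Then $X'_m\in|-K_P|$, and the $\Sigma_i\cong Y$ are disjoint. Let $\beta\colon\cA_m\to P$ be the blowing-up of $\Sigma=\bigcup_{i=1}^4\Sigma_i$, with exceptional divisors $F_i$. We set
$$
X_m:=\beta^*X'_m-\sum_iF_i\ \in\ |-K_{\cA_m}|.
$$
The fourfolds $\cA_m$ form a smooth family over $V$, so the $X_m$ form a flat projective family $\cX_V\to V$. By adjunction, the form $\Omega=dx/w$ trivializes its relative dualizing sheaf. For smooth $X_m$, $\|\Omega\|^2_{L^2}$ is a constant multiple of $\cI$.

Near $x=x_i$, use the coordinate $\xi=1/\wp_i$. Set $s_i=s+\sum_{j\neq i}m_j^2\wp_j$ and $v=w/\sqrt{q\wp_i}-m_i$. Then $X'_m$ is $v(v+2m_i)=\xi s_i$, and $\Sigma_i$ is $v=\xi=0$. In the charts $v=a\xi$ and $\xi=bv$, the equations of $X_m$ are
\begin{equation}\label{eq:charts}
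a^2\xi+2am_i=s_i,\qquad\qquad v+2m_i=b\,s_i .
\end{equation}

\begin{lemma}\label{lem:basic}
{\rm(1)} $X_m$ is reduced and connected, and $H^1(\cO_{X_m})=H^2(\cO_{X_m})=0$.

{\rm(2)} $X_0=\wX_{(S,\theta,T)}$.

{\rm(3)} The total space $\cX_V$ is smooth.
\end{lemma}

\begin{proof}
(1) The divisor $X'_m$ is reduced and has multiplicity at most $2$ along $\Sigma_i$. So $X_m$ is reduced. The rest follows from $0\to K_{\cA_m}\to\cO_{\cA_m}\to\cO_{X_m}\to0$, since $\cO_{\cA_m}$ has no higher cohomology.

(2) The double cover $w^2=qs$ is $(S\times T)/\theta\times(-1)$. For $m=0$, \eqref{eq:charts} are the charts of the minimal resolution of $v^2=\xi s$.

(3) Consider a singular point of $\cX_V$ lying over $y\in Y$.

If $x$ is none of the $x_i$, the local equation is \eqref{eq:SW}, so $u=0$. Differentiating along the scaling of $m_j$ gives $m_j^2\wp_j=0$ for every $j$. Hence $s=ds=0$ at $y$, contrary to the smoothness of $D$.

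Let $x=x_i$. The second chart of \eqref{eq:charts} is smooth along $b=0$, so we are in the first chart with $\xi=0$. Differentiating in $a$ gives $m_i(y)=0$. Scaling $m_j$ gives $m_j^2\wp_j=0$ for $j\neq i$, and so $s(y)=0$. Differentiating along $Y$ gives $2a\,dm_i=ds\neq0$, so $a\neq0$. Differentiating in $\xi$ gives $a^2=\sum_{j\ne i}m_j^2\,\partial_\xi\wp_j$, so $m_j(y)\neq0$ for some $j$. Now move $m_i$ in the direction $m_j$. The derivative of the equation is $2am_j(y)\neq0$, a contradiction.
\end{proof}

\subsection{The Kodaira-Spencer map}
Fix any $m\in V$, and write $X=X_m$, $X'=X'_m$, $\cA=\cA_m$. We use the standard isomorphism
\begin{equation}\label{eq:blow}
R\beta_*T\cA=\ker(TP\to N_{\Sigma/P}).
\end{equation}

\begin{lemma}\label{lem:KS}
Every first order deformation of $X$ is induced by a first order deformation of $(S,\theta,T,m)$.
\end{lemma}

\begin{proof}
{\em (Step 1)} The cokernel of the map from first order deformations of the pair $(\cA,X)$ to those of $X$ injects into $H^2(T\cA(-X))=H^2(\cA,\Omega^3_\cA)$. This group is zero because $\cA$ has no odd rational cohomology. So a given deformation is a divisor $X_\epsilon\subset\cA_\epsilon$. It is anticanonical, since $H^1(\cO_\cA)=0$.

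By \eqref{eq:blow}, $\cA_\epsilon$ is the blowing-up of a deformation $P_\epsilon$ along deformations $\Sigma_{i,\epsilon}$. So $X_\epsilon$ comes from an anticanonical divisor $X'_\epsilon\subset P_\epsilon$ containing the $\Sigma_{i,\epsilon}$.

{\em (Step 2)} For each of the projections $P\to Y$ and $P\to\PP^1$, the derived direct image of $\cO_P$ is the structure sheaf. Hence both deform \cite{Horikawa}, and $P_\epsilon$ is a $\PP^1$-bundle $\pi\colon P_\epsilon\to Y_\epsilon\times\PP^1$.

The bundle $\cO(\Sigma_\infty)$ extends to a line bundle $\cO(1)$ on $P_\epsilon$. It is trivial on $X'_\epsilon$, because $X'\cap\Sigma_\infty=\emptyset$ and $H^1(\cO_{X'})=0$. Restriction therefore gives $\pi_*\cO(1)\cong\pi_*\cO_{X'_\epsilon}$, and the trace splits this bundle as $\cO\oplus\cL_\epsilon^{-1}$. Line bundles on $Y\times\PP^1$ deform uniquely, so $\cL_\epsilon$ is anticanonical. Thus $P_\epsilon$ is the completion of $\cL_\epsilon$, and $X'_\epsilon=\{w^2=G_\epsilon\}$ for a section $G_\epsilon$ of $\cL_\epsilon^2$.

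{\em (Step 3)} Each $\Sigma_{i,\epsilon}$ maps isomorphically to $Y_\epsilon$, and maps to a point $x_{i,\epsilon}$ of $\PP^1$. These four points define a deformation of $T$, with its functions $q$ and $\wp_i$. Being a graph, $\Sigma_{i,\epsilon}$ defines an anticanonical section $m_{i,\epsilon}$ on $Y_\epsilon$. Since $\Sigma_{i,\epsilon}\subset X'_\epsilon$, the section $G_\epsilon-\sum m_{i,\epsilon}^2q\wp_i$ vanishes at all four points. So it equals $q\,s_\epsilon$. The pair $(Y_\epsilon,s_\epsilon)$ defines a deformation of $(S,\theta)$, and a scalar factor in $s_\epsilon$ is absorbed by rescaling $w$.
\end{proof}

\begin{lemma}\label{lem:H0}
If $Y$ is rational, then $H^0(X,\Omega^1_X)=0$.
\end{lemma}

\begin{proof}
By the conormal sequence, it suffices to prove $H^1(K_\cA|_X)=0$ and $H^0(\Omega^1_\cA|_X)=0$. Note that $H^2(Y,L^j)=0$ for $j\geq0$.

The first group is dual to $H^2(K_\cA^{-1}|_X)=H^2(\cA,K_\cA^{-1})=H^2(P,I_\Sigma\otimes K_P^{-1})$. The derived direct image of $K_P^{-1}$ on $Y$ is $\cO\oplus L^{\oplus3}\oplus(L^2)^{\oplus5}$. The last summand maps onto the direct image $(L^2)^{\oplus4}$ of $K_P^{-1}|_\Sigma$, by evaluating quartics at the $x_i$. So the direct image of $I_\Sigma\otimes K_P^{-1}$ is $\cO\oplus L^{\oplus3}\oplus L^2$, which has no $H^2$.

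The second group is the kernel of the first map in the exact sequence
$$
H^1(\Omega^1_\cA\otimes K_\cA)\to H^1(\Omega^1_\cA)\to H^1(\Omega^1_\cA|_X).
$$
That map is nonzero, since the second map kills the class of $\Sigma_\infty$. So it suffices to show that its source, the dual of $H^3(T\cA)$, has dimension at most one. The bundle $N_{\Sigma_i/P}$ is an extension of $\cO$ by $L$, so it has no $H^2$. By \eqref{eq:blow},
$$
h^3(T\cA)\leq h^3(TP)\leq h^3(T(Y\times\PP^1))+h^3(\cL\oplus\cO\oplus\cL^{-1})=0+1.\qedhere
$$
\end{proof}

\begin{proposition}\label{prop:KS}
Let $Y$ be rational. For every $m\in V$, one has $h^q(\Omega^1_{X_m})=h^q(\Omega^1_{X_0})$ for all $q$, and the Kodaira-Spencer classes of $\partial/\partial t_1,\dots,\partial/\partial t_h$ form a basis of ${\rm Ext}^1(\Omega^1_{X_m},\cO_{X_m})$.
\end{proposition}

\begin{proof}
The fibers are reduced hypersurfaces, so $\Omega^1_{\cX_V/V}$ is flat over $V$. Writing $h^q=h^q(\Omega^1_X)$, we get $h^0-h^1+h^2-h^3=h-h^{1,1}(X_0)$. We have $h^0=0$ by Lemma~\ref{lem:H0}, and $h^1\geq h^{1,1}(X_0)$ by semicontinuity. By duality and Lemma~\ref{lem:KS}, $h^2=\dim{\rm Ext}^1(\Omega_X^1,\cO_X)\leq h$. So both inequalities are equalities, and $h^3=0$.
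\end{proof}

\subsection{Proof of Theorem~\ref{thm:family}}
For smooth $X_m$, the Kodaira-Spencer map is a surjection between spaces of dimension $h$. With Lemma~\ref{lem:basic}, this proves everything except the density.

Let $X$ be any Calabi-Yau threefold, embedded in a projective space. Let $\mathcal G$ be the connected component through $X$ of the open part of the Hilbert scheme parametrizing Calabi-Yau threefolds. Ample line bundles and their sections extend to deformations, so $\mathcal G$ is locally smooth over the Kuranishi spaces. These are smooth by the Bogomolov-Tian-Todorov theorem. Hence $\mathcal G$ is smooth and irreducible.

Let ${\mathcal G}'\subset{\mathcal G}$ consist of the threefolds isomorphic to some $X_m$ of type $M$. The $X_m$ are the fibers of countably many algebraic families, so ${\mathcal G}'$ is a countable union of constructible sets. It is also open in the classical topology. By Baire's theorem, it is either empty or dense. Therefore the property that the $X_m$ are dense in $\Def(X)$ is locally constant in families. It holds for $X_0$. \qed

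\section{Quillen metrics and curves of $A_1$-singularities}\label{s:3}

\subsection{A quantity independent of the metrics}
In this section, $X$ is an orbifold of one of two kinds.
\begin{itemize}
\item[(a)] $X=W/\iota$, where $\iota$ is an involution of a smooth projective threefold $W$ whose fixed locus is a curve $Z$, with normal bundle $\cN$.
\item[(b)] $X=B(\cN)$, the bundle of quadric cones $\PP(\cN\oplus\cO)/\pm1$ attached to a bundle $\cN$ of rank $2$ on a smooth projective curve $Z$. Its only orbifold points are the vertices.
\end{itemize}
Let $p\colon\wX\to X$ be the blowing-up of $Z$. Let $j\colon E\hookrightarrow\wX$ be the exceptional divisor, with projection $\rho\colon E\to Z$. Locally $\wX$ is the product of a disc and the total space of $\cO_{\PP^1}(-2)$. Hence $K_{\wX}=p^*K_X$ and
$$
p_*\Omega^k_{\wX}=\Omega^k_X,\qquad\rho_*j^*\colon R^1p_*\Omega^k_{\wX}\cong\Omega_Z^{k-1}.
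$$
Here $\Omega^k_X$ is the sheaf of orbifold forms, and $\rho_*$ is integration along the fibers. Define virtual bundles
$$
\cE_X=\sum_k(-1)^k\Omega^k_X\otimes(12k+1-K_X),\qquad
\cE_Z=\sum_k(-1)^k\Omega^k_Z\otimes(12k+13-K_X|_Z),
$$
and define $\cE_{\wX}$ in the same way as $\cE_X$. The Leray spectral sequence gives an isomorphism $\lambda(\cE_{\wX})\cong\lambda(\cE_X)\otimes\lambda(\cE_Z)$, up to sign. Choose K\"ahler metrics on $X$ and $\wX$, give $Z$ the induced metric, and set
\begin{equation}\label{eq:delta}
\delta(X)=\log\frac{\|\cdot\|^2_{Q,\lambda(\cE_{\wX})}}{\|\cdot\|^2_{Q,\lambda(\cE_X)\otimes\lambda(\cE_Z)}}.
\end{equation}

\begin{lemma}\label{lem:indep}
The number $\delta(X)$ does not depend on the two metrics.
\end{lemma}

\begin{proof}
By (Q1), it suffices to show that the relevant characteristic polynomials vanish identically. In rank $3$, one has $\Td\sum(-1)^k\ch\Omega^k=c_3$, and the part of degree $4$ of $\Td\sum(-1)^kk\ch\Omega^k$ is $-c_1c_3/12$. So $\Td\ch(\cE)$ has no part of degree $4$, on $X$ and on $\wX$.

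It remains to treat the twisted sector and $Z$. Put $x=c_1(Z)$ and $c=x+c_1(\cN)$. Then $\Td_\iota\sum(-1)^k\ch_\iota\Omega^k=x$, and the part of degree $2$ of $\Td_\iota\sum(-1)^kk\ch_\iota\Omega^k$ is $x^2/6-cx/4$ (cf.\ \cite[Sect.\,4.3.4]{Y17}). So the twisted sector contributes $\frac12(2x^2-3cx+cx)=x^2-cx$. Finally, $\Td(TZ)\ch(\cE_Z)=x(13-e^{-c})-12x/(e^x-1)$ contributes $cx-x^2$.
\end{proof}

\begin{theorem}\label{thm:delta}
Set $c_0=1/(8\pi^2)$. Then $\delta(X)=18\,\chi(Z)\log c_0$.
\end{theorem}

\subsection{Deformation to the normal cone}

\begin{lemma}\label{lem:cone}
In case {\rm(a)}, one has $\delta(X)=\delta(B(\cN))$.
\end{lemma}

\begin{proof}
{\em (Step 1) The family.} Blow up $Z\times\{0\}$ in $W\times\PP^1$. Let $\cX$ be the quotient variety by $\iota$ and by $u\mapsto-u$, where $u$ is the coordinate of $\PP^1$. Let $f=u^2\colon\cX\to\PP^1$.

Let $(z,x_1,x_2)$ be local coordinates on $W$ with $\iota=(z,-x_1,-x_2)$. One chart of $\cX$ is the quotient of $(z,x_1/u,x_2/u,u^2)$ by the sign change of the two middle coordinates. The other two charts are smooth, with coordinates such as $(z,x_1^2,x_2/x_1,u^2/x_1^2)$. So $\cX$ has transversal $A_1$-singularities along $\cZ\cong Z\times\PP^1$ and is smooth elsewhere.

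For $t\neq0$, the fiber $X_t=f^{-1}(t)$ is isomorphic to $X$. The fiber over $0$ is a reduced normal crossing divisor $A+B$, where $B=B(\cN)$ and $A\cap\cZ=\emptyset$. Let $\widetilde{\cX}$ be the blowing-up of $\cZ$.

{\em (Step 2) Metrics.} Fix a neighborhood $U$ of $\cZ$ whose closure misses $A$. Choose K\"ahler metrics on the orbifold $\cX$ and on $\widetilde{\cX}$ which agree outside a compact subset of $U$. They are obtained by adding small closed forms supported in $U$ to a Fubini-Study form of the variety $\cX$.

Give the bundles $\Omega^k_f(\log)$ of relative logarithmic forms metrics which are the induced ones over $U$, and which agree on $\cX$ and $\widetilde{\cX}$ elsewhere. Give $\cO(X_t)=f^*\cO(1)$ a metric pulled back from $\PP^1$, and $\cO(A)$ a metric with $|s_A|=1$ on $U$. This defines a metric on $\cO(B)=f^*\cO(1)\otimes\cO(-A)$.

Let $F$ be one of $\cX$, $X_t$, $A$, $B$, and let $\xi$ be a product of powers of $\cO(A)$ and $\cO(B)$. Form the three virtual bundles $\cE$ from $\Omega^k_f(\log)$, $K_{\cX/\PP^1}$ and $\Omega^k_{\cZ/\PP^1}$, and twist them by $\xi$. Restrict them to $F$, to its resolution and to $F\cap\cZ$. Define $\delta(F,\xi)$ by \eqref{eq:delta}. Clearly $\delta(A,\xi)=0$. By (Q1), a common change of metrics outside $U$ has no effect. So $\delta(X_t,\cO)=\delta(X)$ for $t\neq0$.

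{\em (Step 3) Comparison.} Let $F$ be one of the divisors $X_t$, $A$, $B$. The Leray isomorphisms are compatible with the sequences of restriction to $F$. Applying (Q2) on $\widetilde{\cX}$, $\cX$ and $\cZ$, we get
$$
\delta(F,\xi)=\delta(\cX,\xi)-\delta(\cX,\xi(-F))+J(F,\xi).
$$
Outside $U$, the integrands on $\widetilde{\cX}$ and on $\cX$ cancel. So $J(F,\xi)$ is a sum of integrals over $U$ and its preimage. In particular $J(A,\xi)=0$, whence $\delta(\cX,\cO(-B))=\delta(\cX,f^*\cO(-1))$. It follows that
$$
\delta(X)-\delta(B,\cO)=J(X_t,\cO)-J(B,\cO).
$$
Over the closure of $U$, the map $f$ is a submersion and $B$ is its fiber over $0$. The integrands are smooth in $t$, apart from the factor $\log|s_{X_t}|^2$, which is continuous in $L^1$. Letting $t\to0$ gives $\delta(X)=\delta(B,\cO)$.

{\em (Step 4) Removing the poles.} Put $\Gamma=A\cap B$. The number $\delta(B,\cO)$ is formed with the bundles $\Omega^k_B(\log\Gamma)\otimes K_B(\Gamma)^i$, $i=0,1$. These pass to $\Omega^k_B\otimes K_B^i$ by at most two inclusions whose cokernels are vector bundles on $\Gamma$. We take the inclusions to be isometries over $U$, with the same metrics on $B$ and $\widetilde B$ elsewhere. Then their terms in (Q2) cancel. Hence $\delta(B,\cO)=\delta(B)$.
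\end{proof}

\subsection{Fibrations over a curve}
Suppose that $\pi\colon X\to C$ is an orbifold submersion onto a curve, and that $Z$ is a union of sections. Put ${\mathcal D}=\sum(-1)^k\Omega^k_{X/C}$ and ${\mathcal B}=\sum(-1)^kk\,\Omega^k_{X/C}$. The filtration of $\Omega^k_X$ by the degree along $C$ gives
\begin{equation}\label{eq:gr}
{\rm gr}\,\cE_X=12(1-K_C)\,{\mathcal B}+\{(1-K_C)(1-K_X)-12K_C\}\,{\mathcal D},
\end{equation}
and likewise on $\wX$.

Apply (Q1) and (Q3), and replace the metric of $Z$ by that of $C$. The Bott-Chern terms add up to the secondary classes of the polynomials in Lemma~\ref{lem:indep}, for the passage from the tangent bundle to $T_{X/C}\oplus\pi^*TC$. So they cancel, and
\begin{equation}\label{eq:fib}
\delta(X)=\delta_C+\int_C\Td(TC)\,\{T({\rm gr}\,\cE_{\wX})-T({\rm gr}\,\cE_X)\}.
\end{equation}
Here $\delta_C$ is defined as in \eqref{eq:delta}, using the direct images on $C$ of ${\rm gr}\,\cE_{\wX}$, ${\rm gr}\,\cE_X$ and $\cE_Z$ with their $L^2$-metrics.

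\begin{lemma}\label{lem:linear}
There are universal constants $\alpha_1,\alpha_2$ such that $\delta(B(\cN))=\alpha_1\chi(Z)+\alpha_2\deg\cN$.
\end{lemma}

\begin{proof}
Take $C=Z$ and a Hermitian metric on $\cN$. Both $B(\cN)$ and its resolution are associated with the unitary frame bundle of $\cN$. Fix, once and for all, $U(2)$-invariant K\"ahler forms on the two fibers. With their moment maps and the Chern connection, they define closed $(1,1)$-forms on the total spaces. These become K\"ahler after adding a large K\"ahler form $\omega_Z$ of $Z$.

Up to powers of $K_Z$, all bundles in \eqref{eq:gr} are associated bundles. So at a point of $Z$, the torsion forms are universal $U(2)$-invariant expressions in $\omega_Z$ and in the curvatures of $\cN$ and $K_Z$ (cf.\ \cite[Sect.\,2]{BG}). Their parts of degree $0$ are constants. Their parts of degree $2$ are linear in $c_1(\cN)$, $c_1(Z)$ and $\omega_Z$.

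By (Q1), $\delta_C$ is given by the Bott-Chern forms of the Leray exact sequences of direct images. Up to powers of $K_Z$, these are associated with fixed exact sequences of unitary $U(2)$-modules. So their Bott-Chern forms have the same shape. Thus $\delta$ is a universal linear combination of $\chi(Z)$, $\deg\cN$ and $\int_Z\omega_Z$. The last coefficient is zero by Lemma~\ref{lem:indep}.
\end{proof}

\begin{lemma}\label{lem:Kummer}
Let $W\to C$ be a polarized abelian scheme of relative dimension $2$ over a smooth projective curve, whose $2$-torsion $Z$ consists of $16$ sections. Then Theorem~\ref{thm:delta} holds for $X=W/\pm1$.
\end{lemma}

\begin{proof}
Give $X$ a K\"ahler form $\omega$ which is flat on the fibers. Give $\wX$ a K\"ahler form which is Ricci-flat on the fibers, in a class proportional to $p^*[\omega]-\varepsilon[E]$ and with the same fiber volume. Then $K_X$ and $K_{\wX}$ are isometric to the pull-backs of one Hermitian line bundle $K$ on $C$.

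The torsion form of $X/C$ is the average of the equivariant torsion forms of $W/C$. So by (Q4), the terms with $\mathcal D$ contribute nothing to \eqref{eq:fib}. Since $\ch(1-K_C)=c_1(C)$, only the part of degree $0$ of $T({\mathcal B})$ matters. Each fiber has a parallel holomorphic $2$-form. So for every $\Omega^k$ we have $\zeta_2=\zeta_0$ and $\zeta_1=2\zeta_0$, which gives $\tau(\Omega^k)=1$. Therefore $\delta(X)=\delta_C$.

The map $p^*$ is an isometry on all Hodge bundles except that of type $(1,1)$. On $\wX$, this bundle is the orthogonal holomorphic sum of two parts. One is the primitive part of the bundle of $X$, on which $p^*$ is an isometry. The other is the trivial bundle spanned by $p^*[\omega]$ and $\frac12[E_1],\dots,\frac12[E_{16}]$, and its metric is constant.

The second part contains the K\"ahler class. So its Gram determinant is the absolute value of that of the form $(2\pi)^{-2}\int\alpha\wedge\beta$, namely $\|\omega\|^2c_0^{16}$. Moreover $\rho_*j^*(\frac12[E_i])=-1$ on the $i$-th section.

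In \eqref{eq:gr}, the Hodge bundle of type $(1,1)$ is tensored with $(1-K_C)(13-K)-12K_C$. The Euler characteristic of this virtual bundle is $18\chi(C)$. Hence $\delta_C=18\chi(C)\log c_0^{16}=18\chi(Z)\log c_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:delta}}
By Lemmas~\ref{lem:cone} and \ref{lem:linear}, $\delta(X)=\alpha_1\chi(Z)+\alpha_2\deg\cN$ in all cases. Lemma~\ref{lem:Kummer} for a constant family over $\PP^1$ gives $\alpha_1=18\log c_0$. The Siegel modular threefold of level $4$ contains a smooth complete curve, because its Satake boundary has codimension $2$. Over this curve the Hodge line bundle is ample, so $\deg\cN<0$. Lemma~\ref{lem:Kummer} now gives $\alpha_2=0$. \qed

\section{BCOV invariants on the Borcea-Voisin locus}\label{s:4}

Let $W=S\times T$, $\iota=\theta\times(-1)$ and $X=W/\iota$, so that $\wX=X_0$. The curve $Z$ consists of four copies of $S^\theta$. Let $E_1,\dots,E_{4N}$ be the components of $E$.

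\subsection{The cohomology lattice}
Let $\widetilde W$ be the blowing-up of $W$ along $Z$, so that $\wX=\widetilde W/\iota$. Inside $H^2(\wX,{\mathbf Q})$ we have the lattice
$$
\Lambda:=H^2(\widetilde W,\ZZ)^\iota=\Lambda_0\oplus\bigoplus_a\ZZ\,\tfrac12[E_a],\qquad\Lambda_0:=M\oplus H^2(T,\ZZ).
$$

\begin{lemma}\label{lem:index}
The index $I$ of the image of $H^2(\wX,\ZZ)$ in $\Lambda$ is $2^{4N-3}$ if $N\geq1$, and $1$ if $N=0$.
\end{lemma}

\begin{proof}
Let $G$ be the group of $\iota$-linearized line bundles on $\widetilde W$. The map $c_1\colon G\to\Lambda$ is onto. Its kernel $G_0$ has order $8$: it consists of the four $2$-torsion bundles of $T$, each with two linearizations.

The action of $\iota$ along the fixed divisors defines a map $G\to\{\pm1\}^{4N}$. Its kernel is ${\rm Pic}(\wX)=H^2(\wX,\ZZ)$, and the bundles of the fixed divisors show that it is onto. So $I$ is the index of the image of $G_0$ in $\{\pm1\}^{4N}$. If $N\geq1$, an element of $G_0$ with trivial signs descends to a bundle of degree $0$ on $T/\pm1=\PP^1$. Hence $G_0$ injects.
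\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} for $m=0$}\label{s:4.2}
Give $X$ the product of an invariant Ricci-flat metric on $S$ and the flat metric of area $1$ on $T$. Put $v=\Vol(S)$. The spectral and lattice computations of \cite[Sects.\,8.1, 8.3]{Y17} give
\begin{equation}\label{eq:orb}
\begin{gathered}
\TB(X)=2^{12}\,\tau_{\ZZ_2}(S)(\theta)^{-4}\,\|\eta(T)^{24}\|^2,\\
\Vol(X)=\frac{v}{4\pi},\qquad\Vol_{L^2}(\Lambda_0)=2^{l-r}(2\pi)^{-3r}\frac{v}{4\pi}.
\end{gathered}
\end{equation}

Give $\wX$ a Ricci-flat metric with the same volume as $X$. One holomorphic $3$-form then trivializes $K_X$ and $K_{\wX}$ isometrically, so the terms with $1-K$ drop out of \eqref{eq:delta}. What remains is the twelfth power of an isomorphism between the BCOV line $\bigotimes\lambda(\Omega^k)^{(-1)^kk}$ of $\wX$ and that of $X$ tensored with $\lambda(\cO_Z)\otimes\lambda(K_Z)^{-2}$.

Multiply the $L^2$-product on $H^*(Z)$ by $c_0$. Since $\chi(\cO_Z)-2\chi(K_Z)=\frac32\chi(Z)$, Theorem~\ref{thm:delta} says that this isomorphism then becomes an isometry of Quillen metrics.

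The isomorphism is induced by
$$
H^k(X)\oplus H^{k-2}(Z)\cong H^k(\wX),\qquad(\alpha,\alpha')\mapsto p^*\alpha-\tfrac12j_*\rho^*\alpha'.
$$
Under it, the pairing $(2\pi)^{-3}\int_{\wX}$ is the orthogonal sum of $(2\pi)^{-3}\int_X$ and $-c_0(2\pi)^{-1}\int_Z$. So it is an $L^2$-isometry on $H^3$, where all classes are primitive. It is also an isometry on $H^6$. Let $u$ be the ratio of the squared $L^2$-norm of $\wX$ to that of the left side, on $\det H^2$. By duality, the ratio on $\det H^4$ is $u^{-1}$.

The lines $\det H^2$ and $\det H^4$ enter the BCOV line with exponents $1$ and $2$, and $\tau(K_Z)=\tau(\cO_Z)=\tau(Z)$. Hence
$$
\TB(\wX)=u\,\TB(X)\,\tau(Z)^{-1}.
$$
By the definitions of $u$ and $I$,
$$
\Vol_{L^2}(H^2(\wX,\ZZ))=I^2\,u\,c_0^{4N}\Vol(Z)\Vol_{L^2}(\Lambda_0).
$$
The factor $u$ cancels in $\tB(\wX)$. Since $-3+\chi(\wX)/12=r-13$, \eqref{eq:orb} gives
\begin{align*}
\tB(\wX)&=\frac{2^{12+r-l}(2\pi)^{3r}}{I^{2}c_0^{4N}}\Bigl(\frac v{4\pi}\Bigr)^{r-14}\,
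\frac{\|\eta(T)^{24}\|^2}{\{\tau_{\ZZ_2}(S)(\theta)\Vol(S^\theta)\tau(S^\theta)\}^{4}}\\
&=I^{-2}\,2^{26-l+4N}(2\pi)^{2r+8N+14}\;\tau_M(S,\theta)^{-4}\,\|\eta(T)^{24}\|^2 .
\end{align*}
Lemma~\ref{lem:index} gives the stated value of $C_M$. \qed

\section{BCOV invariants off the Borcea-Voisin locus}\label{s:5}

We may assume $g\geq1$, so that $Y$ is rational. Fix $(S,\theta,T)$ and a general $m\in V$. Let $f\colon\cX\to\CC$ be the family $t\mapsto X_{tm}$. By Lemma~\ref{lem:basic} and generic smoothness, $\cX$ is smooth. Let $a$ run over the critical values of $f$, which are all nonzero. The line $\CC m$ meets the hypersurfaces $H$ transversally at general points, and it meets no other singular member. The letter $c$ denotes positive constants independent of $t$.

\subsection{The Hodge bundle of type $(1,1)$}
By Proposition~\ref{prop:KS}, the sheaves $R^qf_*\Omega^1_{\cX/\CC}$ are free, commute with base change, and vanish for $q=0,3$. Let $e$ be an algebraic frame of $\det\cH$, where $\cH=R^1f_*\Omega^1_{\cX/\CC}$.

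By Nikulin \cite{Nikulin}, at most one component of $D$ is irrational unless $M={\mathbb U}\oplus{\mathbb E}_8(2)$. For that type, $Y\to\PP^1$ is a rational elliptic surface, $L$ is the pull-back of $\cO(1)$, and $D$ consists of two fibers. The construction of Section~\ref{s:2.1} with $(\PP^1,\cO(1))$ in place of $(Y,L)$ then gives a surface $R_m$, and $X_m=Y\times_{\PP^1}R_m$.

\begin{lemma}\label{lem:e}
If $M\neq{\mathbb U}\oplus{\mathbb E}_8(2)$, then $\|e\|^2_{L^2}=c$. If $M={\mathbb U}\oplus{\mathbb E}_8(2)$, then $\|e\|^2_{L^2}=c\prod_a|1-t/a|^{12-\chi(R_{am})}$.
\end{lemma}

\begin{proof}
The polarization is fixed, so the $L^2$-metric is constant on flat sections of $\cH$.

{\em (Case 1)} The space $H^2(X_0,{\mathbf Q})$ is spanned by classes from $Y$ and $\PP^1$, and by the exceptional divisors $E_{k,i}$ over $D_k\times\{x_i\}$. Here the $D_k$ are the components of $D$. We claim that all these classes extend to $\cX$.

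By \eqref{eq:charts}, $\sum_kE_{k,i}$ is the restriction of $2F_i-\{x=x_i\}$, so it extends. If $D_k$ is rational, then $L\cdot D_k=-2$, and every $m_j$ vanishes on $D_k$. By \eqref{eq:charts}, the part of $F_i$ over $D_k$ then lies in every fiber. It sweeps out a divisor of $\cX$ extending $E_{k,i}$. This proves the claim.

So there are line bundles on $\cX$ whose Chern classes form a basis of $H^2(X_0,{\mathbf Q})$. Cup product with the polarization defines a bilinear form $\cH\otimes\cH\to R^3f_*K_{\cX/\CC}=\cO$. On these Chern classes its matrix is constant and invertible. Hence they form a frame of $\cH$ over all of $\CC$.

{\em (Case 2)} Write $X=Y\times_{\PP^1}R$ for an arbitrary fiber of $f$. On $X$ there is an exact sequence of pull-backs
$$
0\to\Omega^1_{\PP^1}\to\Omega^1_Y\oplus\Omega^1_R\to\Omega^1_X\to0 .
$$
The direct images of $\cO_X$ on $Y$ are $\cO_Y$ and $K_Y$. It follows that $H^1$ of the first term has dimension one. So the kernel of $H^1(\Omega^1_Y)\oplus H^1(\Omega^1_R)\to H^1(\Omega^1_X)$ has dimension at most one.

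Now $h^1(\Omega^1_Y)=10$ and $h^1(\Omega^1_X)=19$, while $h^1(\Omega^1_R)\geq10$ because $\chi(\Omega^1_R)=-10$. So this map is onto, $h^1(\Omega^1_R)=10$, and $h^0(\Omega^1_R)=h^2(\Omega^1_R)=0$. Let $\cH_R$ be the bundle of the spaces $H^1(\Omega^1_R)$. We have obtained an isomorphism $\det\cH\cong\det\cH_R$ preserving flat sections. Hence $\|e\|^2=c|d(t)|$, where the polynomial $d$ is the discriminant of the intersection form in a frame of $\cH_R$.

The total space $\mathcal R$ of the surfaces $R$ is smooth, since $\cX\to{\mathcal R}$ is faithfully flat. The intersection form $\cH_R\to\cH_R^\vee$ is induced by
$$
dt\wedge\colon[\cO_{\mathcal R}\to\Omega^1_{\mathcal R}]\to[\Omega^2_{\mathcal R}\to\Omega^3_{\mathcal R}].
$$
The cone of this map is the Koszul complex. By \eqref{eq:Koszul}, $d$ vanishes at $a$ to order $12-\chi(R_{am})$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
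{\em (Step 1) Two extensions of the BCOV bundle.} For $k=2,3$, let $\cK'^k=[\Omega^{k+1}_\cX\to\cdots\to\Omega^4_\cX]$, with $\Omega^{k+1}_\cX$ in degree $0$. Then
$$
\cK^1\simeq\Omega^1_{\cX/\CC},\qquad\cK'^2\simeq R{\mathcal H}om(\Omega^1_{\cX/\CC},K_{\cX/\CC}),\qquad\cK'^3=K_{\cX/\CC}.
$$
Define $\lambda'$ like $\widetilde\lambda$, with $\cK'^2,\cK'^3$ in place of $\cK^2,\cK^3$.

The map $dt\wedge\colon\cK^k\to\cK'^k$ is a quasi-isomorphism on smooth fibers. By \eqref{eq:Koszul}, its cone has Euler characteristic $(-1)^{k+1}\mu_a$ at $a$. So near $a$, a frame of $\widetilde\lambda$ is $(t-a)^{-2\mu_a-3\mu_a}$ times a frame of $\lambda'$.

{\em (Step 2) The $L^2$-norm.} Let $\kappa$ be the exterior product of the Kodaira-Spencer classes of the $\partial/\partial t_\alpha$, each multiplied by $\Omega$. By Proposition~\ref{prop:KS}, $\kappa$ is an algebraic frame of $\det R^1f_*\cK'^2$ over all of $\CC$. By Grothendieck duality,
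$$
\sigma=e^{-1}\otimes\kappa^{-1}\otimes\Omega^{-3}
$$
is then a frame of $\lambda'$.

The matrix $G=(-\partial_\alpha\bar\partial_\beta\log\cI)$ is the Weil-Petersson metric. So $\|\kappa\|^2_{L^2}=c\,\cI^h\det G$ (cf.\ \cite[Sect.\,4]{FLY}). The volume and the covolume are constant in a polarized family. Hence
\begin{equation}\label{eq:tau}
\tB(X_{tm})=c\,\frac{\|\sigma\|^2_Q}{\|\sigma\|^2_{L^2}}=c\,\|\sigma\|_Q^2\;\|e\|^2_{L^2}\;\cI^{h+3}\det G .
\end{equation}

{\em (Step 3) The Quillen norm.} Consider
$$
\Psi(t)=\log\|\sigma\|_Q^2-(r-10)\log\cI-\frac16\sum_a\mu_a\log|1-t/a|^2 .
$$
By Theorem~\ref{thm:EFM}, $\Psi$ is harmonic away from the points $a$. By Step 1 and the equality $5-\frac{29}6=\frac16$, it is $o(\log|t-a|)$ at each $a$. So $\Psi$ is harmonic on $\CC$.

Apply Theorem~\ref{thm:EFM} at $t=\infty$ to a smooth projective compactification of $\cX$. Since $\sigma$ and $\Omega$ are algebraic, $\Psi=O(\log|t|)$ there. By Liouville's theorem, $\Psi$ is constant.

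Insert this and Lemma~\ref{lem:e} into \eqref{eq:tau}. Since $h+3+(r-10)=4g+14$, we get
$$
\tB(X_{tm})=c\,|\Delta(tm)|^{1/3}\,\cP(tm).
$$
The constant is determined at $t=0$ by Section~\ref{s:4.2}. This proves the theorem for general $m$. By continuity, it holds whenever $X_m$ is smooth. \qed

\subsection{Proof of Corollary~\ref{cor}}\label{s:5.3}
Let ${\mathbf z}$ be tube domain coordinates on the period domain of $(S,\theta)$, and put $Q=\langle\Im{\mathbf z},\Im{\mathbf z}\rangle$. Scale $s$ so that the $2$-form $s^{-1/2}$ on $S$ has period $1$ on the isotropic vector defining the tube domain. Let $\varphi_1,\dots,\varphi_g$ be a holomorphic frame of $H^0(D,K_D)\cong H^0(Y,L)$, and put $\varphi=\varphi_1\wedge\dots\wedge\varphi_g$. We take as $t_\alpha$ the coordinates $\mathbf z$, $\tau$ and the coefficients of the $m_i$ in this frame. We write $\Phi_M$ as a function in the frame $\varphi^{4\nu}$. From now on, $c$ denotes constants independent of all these coordinates. Then
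$$
\tau_M^{-4}\,\|\eta^{24}\|^2=c\,\bigl|\Phi_M^{1/\nu}\eta^{24}\bigr|^2\,Q^{r-6}(\Im\tau)^{12}\|\varphi\|^8_{L^2}.
$$
So it suffices to prove $\cP(0)=c\,Q^{r-6}(\Im\tau)^{12}\|\varphi\|^8_{L^2}$.

Consider the direction $m_i=\epsilon n$, with $m_j=0$ for $j\neq i$. Take local coordinates $(y,s)$ on $Y$ along $D$. By \eqref{eq:charts}, the two charts of $X_m$ are glued by $b=1/a$ and $s=a^2\xi+2\epsilon an$. So the Kodaira-Spencer cocycle is $2(n/b)\,\partial/\partial s$.

Let $\phi\,dy\wedge ds$ be the frame of $K_Y$ in which $s$ and $n$ are written. Along $E$ we have $\Omega=\pm\phi\,dy\wedge ds\wedge db$. Contracting with the cocycle and applying $\rho_*j^*$, we get a fixed nonzero multiple of ${\rm Res}_D(n/s)$ on the $i$-th copy of $D$. On the other copies we get zero, since there the equations depend only on $\epsilon^2$.

The directions $\mathbf z$, $\tau$ span the kernel $p^*H^{2,1}(X)$ of $\rho_*j^*$. By the isometry on $H^3$ in Section~\ref{s:4.2},
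$$
\det G(0)=c\,\det G'\cdot\cI(0)^{-4g}\,\|\varphi\|^8_{L^2},
$$
where $G'$ is the block of the variables $\mathbf z$, $\tau$. Since $\cI(0)=c\,Q\,\Im\tau$, we have $\det G'=c\,Q^{r-20}(\Im\tau)^{-2}$. The formula for $\cP(0)$ follows. \qed

\medskip
Theorem~\ref{thm:main} contains no unknown constant. One reappears if $\tau_M$ is replaced by the normalized Borcherds products and Siegel modular forms of \cite{MY}, and our method does not give it.

\begin{question}
What is the constant in the formula \cite[Th.\,0.1]{MY} for $\tau_M$?
\end{question}

\end{document}
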